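\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[skip=8pt plus1pt]{parskip}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat{\paragraph}[runin]{\bfseries}{\theparagraph}{1em}{}[.]
\setenumerate{align=left}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ClU}{Clp^{\uparrow}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cDL}{\mathbf{DL}}
\newcommand{\cPriestley}{\mathbf{Priestley}}
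\newcommand{\cFinSet}{\mathbf{FinSet}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hD}{\mathcal{D}}
\newcommand{\sS}{\mathcal{S}}

\title{On direct images and the duality for polyadic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of van Gool and Marquès' duality between coherent hyperdoctrines and open polyadic Priestley spaces, including morphisms and over any base category with pushouts. We first identify quantifiers with direct images, after which algebraic and topological interpolation reduce to the same inclusion of sets. Beyond Priestley duality and elementary topology, the proof needs a single finite intersection argument.
\end{abstract}

\section{Introduction}

Our purpose in this paper is to simplify the proof of the main duality theorem of van Gool and Marquès \cite[Thm.~4.12]{GM}, which describes the Priestley duals of the coherent version of Lawvere's hyperdoctrines \cite{Lawvere}.

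Let us first say what the theorem means for a coherent first-order theory. The formulas in $n$ variables, taken up to equivalence, form a distributive lattice, and substitution makes these lattices into a functor $\cFinSet \to \cDL$, the hyperdoctrine of the theory. The dual of the $n^{\text{th}}$ lattice is the space of $n$-types. The theorem says which functors into Priestley spaces are dual to hyperdoctrines: their maps must be \emph{open}, in a sense adapted to the order, and they must send pushouts to squares with \emph{interpolation}. It also identifies the morphisms, and it allows $\cFinSet$ to be replaced by any essentially small category with pushouts. We prove it in this generality as Theorem~\ref{thm:duality}.

The proof in \cite{GM} dualizes each axiom of a hyperdoctrine separately. Interpolation is shown to be self-dual by constructing a prime filter in one direction and by separating two closed sets in the other \cite[Lemmas~2.2 and~2.3, Prop.~4.2]{GM}. This is applied to principal quotients in order to dualize the Frobenius axiom \cite[Prop.~4.5]{GM}. Left adjoints are dualized next \cite[Prop.~4.7]{GM}, and the last two dual conditions are finally shown to amount to openness \cite[Prop.~4.9]{GM}. Besides the construction of a prime filter, these six statements contain four separate arguments by finite covers or finite intersections.

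Our proof departs from this in two ways. First, we treat the Frobenius axiom and the left adjoint together. Their conjunction says that the direct image of a clopen up-set is dense in a clopen up-set, and since this image is closed, openness follows (Proposition~\ref{prop:open}). Neither axiom needs a dual of its own. Second, we turn to interpolation only once openness is known. Every square that remains to be considered, whether it comes from a pushout or from a natural transformation, has two parallel open sides. For such a square, an algebraic interpolant does not have to be found by separation, because the direct image is the best candidate. A topological interpolant is found in a single fiber (Proposition~\ref{prop:interp}). The boundedness axiom of polyadic spaces is then the special case in which the other two sides are identities. Thus we construct no prime filter, separate no pair of closed sets and dualize no quotient, and only one finite intersection argument is left (Lemma~\ref{lem:above}). The propositions of \cite{GM} about maps that are not open have other uses in that paper. The duality theorem does not need them, and we neither use nor reprove them.

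We now indicate where the ingredients come from. Polyadic spaces, and amalgamation as the dual of the Beck--Chevalley condition, are due to Joyal \cite{Joyal}. The link between that condition and interpolation was observed by Pitts \cite[p.~156]{Pitts}. The statement of Proposition~\ref{prop:open} is well known: it is the analogue for distributive lattices of the Joyal--Tierney description of open maps \cite{JT}, see \cite{Lombardi} and \cite[Prop.~4.9]{GM}. The device of testing a closed image against basic open sets is used, for open maps of locales, by Bezhanishvili, Carai and Morandi \cite[Lemma~2.4]{BCM}, who also derive boundedness from openness by Esakia's lemma \cite[Thm.~2.8]{BCM}. Our Lemma~\ref{lem:above} is a standard fact of the same kind as that lemma \cite[Lemma~3.3.12]{Esakia}. The self-duality of interpolation for arbitrary squares appears in the work of Kurz, Moshier and Jung \cite[Lemma~5.5]{KMJ} as well as in \cite{GM}. The closest predecessor of our proof of Proposition~\ref{prop:interp} is Kamsma's treatment of open maps between Boolean spaces \cite[Prop.~4.14]{Kamsma}. The contribution of this paper is to show that these elementary arguments, adapted to the ordered setting and taken in the order above, suffice for the whole theorem.

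Section~\ref{sec:prelim} states what we use about Priestley spaces, Section~\ref{sec:defs} defines the two categories, and Section~\ref{sec:duality} proves that they are dual.

\section{Lattices and Priestley spaces}
\label{sec:prelim}

In this section, we fix notation and recall Priestley duality, the only result beyond elementary topology that we use without proof.

\paragraph{Priestley duality}
Let $\cDL$ be the category of bounded distributive lattices and bound-preserving homomorphisms. A \emph{Priestley space} is a compact space with a partial order such that, whenever $x \nleq y$, some clopen up-set contains $x$ and omits $y$. With continuous order-preserving maps as morphisms, these spaces form a category $\cPriestley$. We write $\ClU(X)$ for the lattice of clopen up-sets of $X$, and $f[U]$ for the direct image of $U$ under $f$.

Priestley duality \cite{Priestley}, \cite[Ch.~11]{DP} states that the assignments $X \mapsto \ClU(X)$ and $f \mapsto f^{-1}$ define a dual equivalence from $\cPriestley$ to $\cDL$. Its inverse sends a lattice $A$ to the ordered subspace $\Spec A \subseteq 2^A$ of homomorphisms $A \to 2$.

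By the definition of the product topology, the clopen up-sets of a Priestley space and their complements form a subbase. Hence the sets $V \setminus V'$, with $V' \subseteq V$ clopen up-sets, form a base; we call them \emph{basic open sets}. Also, Priestley spaces are compact Hausdorff, so morphisms send closed sets to closed sets.

\begin{lemma}\label{lem:above}
Let $K$ be a closed subset of a Priestley space $X$ and let $x \in X$. If every clopen up-set containing $x$ meets $K$, then $x \leq k$ for some $k \in K$.
\end{lemma}

\begin{proof}
The sets $K \cap U$, for $x \in U \in \ClU(X)$, are closed and non-empty, and this family is stable under finite intersections. By compactness they have a common point $k$. Every clopen up-set containing $x$ contains $k$, so $x \leq k$.
\end{proof}

Taking for $K$ the complement of an open up-set containing $x$, we see in particular that every open up-set is a union of clopen up-sets.

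\begin{convention}
Throughout, $\cC$ is an essentially small category with pushouts.
\end{convention}

\section{Hyperdoctrines and polyadic spaces}
\label{sec:defs}

This section recalls the notions involved in the theorem, from \cite[Defs.~3.1, 3.3, 3.4, 3.10 and~4.11]{GM}.

\begin{definition}\label{dfn:interp}
A commutative square of posets and order-preserving maps
\[\begin{tikzcd}
A \ar[r,"g"] \ar[d,"f"'] & C \ar[d,"v"]\\
B \ar[r,"u"'] \ar[ru,phantom,"\leq"{description,sloped}] & D
\end{tikzcd}\]
has \emph{interpolation} if, whenever $u(b) \leq v(c)$, some $a \in A$ satisfies $b \leq f(a)$ and $g(a) \leq c$. The roles of $B$ and $C$ are not symmetric, and the sign $\leq$ records which is which.
\end{definition}

\paragraph{Hyperdoctrines}
A homomorphism $h \colon A \to B$ in $\cDL$ is \emph{Frobenius} if, for all $a' \leq a$ in $A$ and all $b \in B$,
\begin{equation}\label{eq:frob}
b \wedge h(a) \leq h(a') \quad\Longrightarrow\quad \text{some } t \in A \text{ satisfies } b \leq h(t) \text{ and } t \wedge a \leq a'.
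\end{equation}
This spells out \cite[Def.~3.3]{GM}, where it is phrased as interpolation for the square formed by $h$, its restriction ${\downarrow}a \to {\downarrow}h(a)$, and the maps $(-) \wedge a$ and $(-) \wedge h(a)$.

\begin{definition}\label{dfn:hyp}
A \emph{coherent hyperdoctrine} over $\cC$ is a functor $\hD \colon \cC \to \cDL$ such that:
\begin{enumerate}
\item[Int1.] $\hD$ takes pushout squares to squares with interpolation;
\item[Int2.] every $\hD\sigma$ is Frobenius;
\item[AdjLeft.] every $\hD\sigma$ has a left adjoint.
\end{enumerate}
A \emph{morphism} is a natural transformation $\tau \colon \hD_1 \to \hD_2$ for which the following square has interpolation, for each $\sigma \colon n \to m$ in $\cC$.
\begin{equation}\label{eq:hyp-mor}
\begin{tikzcd}
\hD_1(n) \ar[r,"\tau_n"] \ar[d,"\hD_1\sigma"'] & \hD_2(n) \ar[d,"\hD_2\sigma"]\\
\hD_1(m) \ar[r,"\tau_m"'] \ar[ru,phantom,"\leq"{description,sloped}] & \hD_2(m)
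\end{tikzcd}
\end{equation}
\end{definition}

\paragraph{Polyadic spaces}
A morphism of Priestley spaces is \emph{bounded} if it sends up-sets to up-sets, and \emph{lower semi-open} if it sends open up-sets to open up-sets.

\begin{definition}\label{dfn:poly}
An \emph{open polyadic Priestley space} over $\cC$ is a functor $\sS \colon \cC^\op \to \cPriestley$ such that:
\begin{enumerate}
\item[$\text{Int1}_*$.] $\sS$ takes pushout squares of $\cC$ to squares with interpolation;
\item[$\text{Int2}_*$.] every $\sS\sigma$ is bounded;
\item[Open.] every $\sS\sigma$ is lower semi-open.
\end{enumerate}
A \emph{morphism} is a natural transformation $\alpha \colon \sS_1 \to \sS_2$ for which the following square has interpolation, for each $\sigma \colon n \to m$ in $\cC$.
\begin{equation}\label{eq:poly-mor}
\begin{tikzcd}
\sS_1(m) \ar[r,"\sS_1\sigma"] \ar[d,"\alpha_m"'] & \sS_1(n) \ar[d,"\alpha_n"]\\
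\sS_2(m) \ar[r,"\sS_2\sigma"'] \ar[ru,phantom,"\leq"{description,sloped}] & \sS_2(n)
\end{tikzcd}
\end{equation}
\end{definition}

\section{Duality through direct images}
\label{sec:duality}

In this section, we prove one proposition about maps and one about squares, and deduce the theorem.

\paragraph{Quantification and openness}
We begin by dualizing the conjunction of Int2 and AdjLeft.

\begin{proposition}\label{prop:open}
For a morphism $f \colon X \to Y$ of Priestley spaces, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f^{-1} \colon \ClU(Y) \to \ClU(X)$ is Frobenius and has a left adjoint;
\item $f[U] \in \ClU(Y)$ for every $U \in \ClU(X)$;
\item $f$ is lower semi-open.
\end{enumerate}
\end{proposition}

\begin{proof}
The inclusion $U \subseteq f^{-1}(T)$ means that $f[U] \subseteq T$, and the inclusion $U \cap f^{-1}(V) \subseteq f^{-1}(V')$ means that $f[U]$ is disjoint from $V \setminus V'$. So the existence of a left adjoint and condition \eqref{eq:frob} say, respectively, that for every $U \in \ClU(X)$:
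\begin{enumerate}
\item[(A)] there is a least clopen up-set containing $f[U]$;
\item[(F)] each basic open set disjoint from $f[U]$ is disjoint from some clopen up-set containing $f[U]$.
\end{enumerate}
If (ii) holds, then $f[U]$ itself witnesses both (A) and (F). Conversely, let $E$ be the clopen up-set given by (A). By (F), each basic open set disjoint from $f[U]$ is disjoint from $E$. Thus $f[U]$ is dense in $E$, and since it is closed, $f[U] = E$. This proves that (i) and (ii) are equivalent.

Finally, (ii) implies (iii) because open up-sets are unions of clopen up-sets, and (iii) implies (ii) because $f[U]$ is closed.
\end{proof}

\paragraph{Interpolation along open maps}
Consider a commutative square of Priestley spaces, on the left, and its dual square of lattices, on the right.
\begin{equation}\label{eq:squares}
\begin{tikzcd}
W \ar[r,"q"] \ar[d,"p"'] & Z \ar[d,"g"]\\
X \ar[r,"f"'] \ar[ru,phantom,"\leq"{description,sloped}] & Y
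\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\ClU(Y) \ar[r,"g^{-1}"] \ar[d,"f^{-1}"'] & \ClU(Z) \ar[d,"q^{-1}"]\\
\ClU(X) \ar[r,"p^{-1}"'] \ar[ru,phantom,"\leq"{description,sloped}] & \ClU(W)
\end{tikzcd}
\end{equation}

\begin{proposition}\label{prop:interp}
If the horizontal maps $f$ and $q$ in \eqref{eq:squares} are lower semi-open, then the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the square of lattices has interpolation;
\item $g^{-1}(f[U]) \subseteq q[p^{-1}(U)]$ for every $U \in \ClU(X)$;
\item whenever $f(x) \leq g(z)$, some $w \in W$ satisfies $x \leq p(w)$ and $q(w) = z$;
\item the square of spaces has interpolation.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:open}, $f[U]$ and $q[p^{-1}(U)]$ are clopen up-sets for every $U \in \ClU(X)$.

(a)$\Leftrightarrow$(b). Condition (a) asks, for each $U \in \ClU(X)$ and each clopen up-set $V \supseteq q[p^{-1}(U)]$, for a clopen up-set $T \supseteq f[U]$ with $g^{-1}(T) \subseteq V$. It suffices to consider the least $V$, which is $q[p^{-1}(U)]$. If some $T$ works, then so does the least one, which is $f[U]$. The resulting condition is (b).

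(b)$\Rightarrow$(c). Suppose that $f(x) \leq g(z)$, and let $K$ be the closed set $p[q^{-1}(\{z\})]$. If $U$ is a clopen up-set containing $x$, then the up-set $f[U]$ contains $f(x)$, hence $g(z)$. By (b), $z \in q[p^{-1}(U)]$, which says that $U$ meets $K$. By Lemma~\ref{lem:above}, some point of $K$ lies above $x$, and this is the conclusion of (c).

(c)$\Rightarrow$(d) is immediate.

(d)$\Rightarrow$(b). Suppose that $g(z) = f(x)$ with $x \in U$. Choose $w$ with $x \leq p(w)$ and $q(w) \leq z$. Then $p(w) \in U$, so the up-set $q[p^{-1}(U)]$ contains $q(w)$, hence $z$.
\end{proof}

\begin{corollary}\label{cor:bounded}
Every lower semi-open morphism $f$ of Priestley spaces is bounded.
\end{corollary}

\begin{proof}
Take $q = f$ and let $p$ and $g$ be identities. Then (b) is trivial, and (c) says that every $z \geq f(x)$ is the image of some $w \geq x$.
\end{proof}

\paragraph{The duality theorem}
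It remains to apply these results to the maps and squares of Section~\ref{sec:defs}.

\begin{theorem}[van Gool and Marquès]\label{thm:duality}
The assignment $\sS \mapsto \ClU \circ \sS$ is a dual equivalence from the category of open polyadic Priestley spaces over $\cC$ to the category of coherent hyperdoctrines over $\cC$.
\end{theorem}

\begin{proof}
By Priestley duality, this assignment is a dual equivalence between all functors $\cC^\op \to \cPriestley$ and all functors $\cC \to \cDL$, with all natural transformations as morphisms. The axioms of Definitions~\ref{dfn:hyp} and~\ref{dfn:poly} are invariant under natural isomorphism, and natural isomorphisms are morphisms in the sense of these definitions. So we only have to match the conditions on objects and on morphisms.

Let $\sS \colon \cC^\op \to \cPriestley$ be a functor and let $\hD = \ClU \circ \sS$. By Proposition~\ref{prop:open}, $\hD$ satisfies Int2 and AdjLeft if, and only if, $\sS$ satisfies Open. Suppose that this is the case. Then $\text{Int2}_*$ holds by Corollary~\ref{cor:bounded}. Moreover, Proposition~\ref{prop:interp} applies to the image under $\sS$ of each pushout square, so Int1 is equivalent to $\text{Int1}_*$. Hence $\hD$ is a coherent hyperdoctrine exactly when $\sS$ is an open polyadic Priestley space.

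Now let $\alpha \colon \sS_1 \to \sS_2$ be a natural transformation between open polyadic Priestley spaces, and let $\tau$ be the dual transformation from $\hD_1 = \ClU \circ \sS_2$ to $\hD_2 = \ClU \circ \sS_1$. The horizontal maps of \eqref{eq:poly-mor} are lower semi-open, and its dual square, oriented as in \eqref{eq:squares}, is \eqref{eq:hyp-mor}. By Proposition~\ref{prop:interp}, $\alpha$ is a morphism exactly when $\tau$ is.
\end{proof}

\begin{remark}
The universal property of pushouts played no role. The same proof applies to any essentially small category with a chosen class of commutative squares, when Int1 and $\text{Int1}_*$ are imposed on the squares in that class. Note also that condition (c) of Proposition~\ref{prop:interp} is the strong interpolation property of \cite[Rem.~4.6]{GM}, which is used in the completeness proofs of that paper. The argument above yields it directly, both for pushout squares and for naturality squares.
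\end{remark}

\end{document}
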